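\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bt}{\boxtimes}

\title{{\bf A short proof of the Verlinde conjecture
for vertex operator algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be a simple, self-contragredient, rational and $C_{2}$-cofinite
vertex operator algebra of CFT type. We give a short proof of Huang's
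theorem that the modular matrix $S$ of $V$ diagonalizes the fusion rules,
including his formula for the eigenvalues. To each irreducible module we
attach an operator on linear functionals on $V$, defined by analytic
continuation along the unit interval. It acts by the fusion rules on one
family of trace functions and diagonally on another, and $S$ relates the
two families. The only genus-one results quoted concern one-point
functions, and rigidity is not used. The Verlinde formula and the
symmetry of $S$ follow.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of the Verlinde conjecture for vertex
operator algebras, under the same hypotheses and with the same conclusion
as the main theorem of Huang's paper \cite{H5}.

Verlinde \cite{V} associated operators on characters to the two cycles of
a torus, by creating a pair of conjugate fields and carrying one of them
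around the cycle. This led him to predict that the modular transformation
exchanging the cycles diagonalizes the fusion rules. Moore and Seiberg
\cite{MS} deduced the prediction from the axioms of rational conformal
field theory. Huang \cite{H5} proved it for vertex operator algebras,
after constructing the multi-point correlation functions in genus zero
\cite{H3} and genus one \cite{H4}.

Here is the statement. Throughout, $V$ is a simple vertex operator algebra
of central charge $c$ with the following properties.
\begin{enumerate}
\item[(i)] $V=\coprod_{n\ge 0}V_{(n)}$, $V_{(0)}=\C\mathbf{1}$, and $V$ is
isomorphic to its contragredient module.
\item[(ii)] All $\mathbb{N}$-gradable weak $V$-modules are completely
reducible.
\item[(iii)] The elements $u_{-2}v$, $u,v\in V$, span a subspace of finite
codimension in $V$.
\end{enumerate}
Let $W^{a}$, $a\in\A$, represent the isomorphism classes of irreducible
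$V$-modules, with $W^{e}=V$, and let $a'$ be the class of the
contragredient of $W^{a}$. Let $N_{ab}^{d}$ be the dimension of the space
of intertwining operators of type $\binom{W^{d}}{W^{a}\,W^{b}}$, and let
$\mathcal{N}(a)=(N_{ab}^{d})_{b,d\in\A}$. Zhu's trace functions
$\Psi_{b}(u;\tau)$, $u\in V$, recalled in Section 2, satisfy
\begin{equation}\label{S}
\Psi_{b}(\tau^{L(0)}u;\tau)=\sum_{d\in\A}S_{b}^{d}\,\Psi_{d}(u;-1/\tau)
\end{equation}
for a unique matrix $S$. Huang's theorem, Theorem \ref{main} below, says
that $S^{-1}\mathcal{N}(a)S$ is diagonal with entries $B_{a}^{b}/F_{a}$,
$b\in\A$. Here $F_{a}$ is an entry of a fusing matrix and $B_{a}^{b}$ is an
entry of the square of a braiding matrix. That $F_{a}\ne 0$ is part of the
assertion.

Our proof runs as follows. We define a linear map $D_{a}$ from a subspace
of the full dual space $V^{*}$ to $V^{*}$. Its definition involves neither
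a torus nor a trace. We then show that, for every $\tau$,
\begin{align*}
D_{a}\Psi_{b}(\tau^{L(0)}\,\cdot\,;\tau)
&=F_{a}\sum_{d\in\A}N_{ab}^{d}\,\Psi_{d}(\tau^{L(0)}\,\cdot\,;\tau),\\
D_{a}\Psi_{b}(\,\cdot\,;\tau)&=B_{a}^{b}\,\Psi_{b}(\,\cdot\,;\tau).
\end{align*}
The theorem is obtained by applying $D_{a}$ to (\ref{S}).

The idea of comparing two cycles is that of \cite{V}, \cite{MS} and
\cite{H5}, and $D_{a}$ is a form of Verlinde's operator. The closest later
work is by Carnahan and Miyamoto \cite{CM} and especially by McRae
\cite{Mc}, who recast the method in the language of tensor categories.
Combining the coherence axioms with the cyclicity of the trace, as we do in
Proposition \ref{fusion}, is an idea found there. McRae expresses the
$S$-transform of the character of a rigid module through Hopf links, and
Etingof and Penneys \cite{EP} have given a short categorical proof of
rigidity. Together these results are the simplest earlier route to the
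theorem that we know. Like Huang's proof, this route rests on the
genus-one multi-point theory of \cite{H4} and on the modular
transformation of two-point functions. A different approach to Verlinde
formulas, through conformal blocks in all genera, is due to Damiolini and
Woike \cite{DW}.

The present proof is simpler in three respects. First, one operator serves
for both cycles and for all $\tau$. Hence no modular transformation of a
two-point function is needed, and neither are the spaces of two-point
functions, their linear independence or the projections on them. Second,
the genus-one multi-point theory is not assumed. The special case of it
that we need, Proposition \ref{two-point}, is proved here from one-point
functions. The proof uses a differential equation in the position of a
point, obtained by the method of \cite{Z} and \cite{H4}, but it requires
no equation in $\tau$ for two-point functions. Third, we use neither
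rigidity nor the $S_{3}$-action and the fusing matrix identities of
\cite{H5}. The nonvanishing of $F_{a}$ comes out at the end, as it does in
\cite{H5}.

Besides the basic theory in \cite{FHL} and the formal changes of variable
in \cite{H2}, we quote some standard finiteness statements and two
theorems. Theorem \ref{genus0} is the braided tensor structure on
$V$-modules, which is needed to define $F_{a}$ and $B_{a}^{b}$. Theorem
\ref{zhu} is Zhu's theorem, which is needed to define $S$, together with
the convergence and recursion relations for the trace of a single
intertwining operator. These results all precede \cite{H5} and are assumed
there too. Nothing proved in \cite{H5} is used.

Section 1 recalls the genus-zero theory and introduces $F_{a}$ and
$B_{a}^{b}$. Section 2 treats trace functions. Section 3 defines $D_{a}$
and proves the two formulas above. Section 4 deduces the main theorem, the
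Verlinde formula and the symmetry of $S$.

\paragraph{Notations} We write $\HH$ for the upper half plane, and
$q^{n}=e^{2\pi in\tau}$ for $\tau\in\HH$. Powers of a nonzero number $z$
with $\im z\ge 0$ are taken with $0\le\arg z\le\pi$. For real $r$,
$(e^{r\pi i}x)^{n}$ means $e^{rn\pi i}x^{n}$. Linear functionals are
applied to formal series coefficient by coefficient. The lower index of a
matrix entry is the row index.

\section{Intertwining operators, fusing and braiding}

By a module we mean a finite direct sum of irreducible $V$-modules. The
set $\A$ is finite, and $c$ and the lowest weights $h_{a}$ of the $W^{a}$
are rational \cite{DLM}. We fix a positive integer $\ell$ such that $c/24$
and all $h_{a}$ lie in $\frac{1}{\ell}\Z$. For every module $W$, the graded
subspace $C_{2}(W)$ spanned by the $v_{-2}w$, $v\in V$, $w\in W$, has
finite codimension \cite{Bu}, \cite{ABD}. Since $V'\cong V$, we have
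$N_{ab}^{e}=\delta_{a'b}$ \cite{FHL}.

The following theorem is due to Huang and Lepowsky \cite{HL} and Huang
\cite{H1}, \cite{H3}. An exposition in this form can be found in
\cite{CKM}.

\begin{thm}\label{genus0}
The modules form a $\C$-linear braided monoidal category with product
$\bt$, unit $V$ and braiding $\R$. There are intertwining operators
$\Y_{P,Q}$ of type $\binom{P\bt Q}{P\;Q}$, natural in $P$ and $Q$, with
the following properties.
\begin{enumerate}
\item[\rm (a)] The coefficients of the series $\Y_{P,Q}(p,x)w$, $p\in P$,
$w\in Q$, span $P\bt Q$. The map $f\mapsto\Y_{f}=f\circ\Y_{P,Q}$ is a
bijection from the module maps $P\bt Q\to W$ to the intertwining operators
of type $\binom{W}{P\,Q}$. The left and right unit isomorphisms correspond
to $Y_{W}(v,x)w$ and $e^{xL(-1)}Y_{W}(v,-x)w$.

\item[\rm (b)] Let $f:P\bt X\to W_{2}$ and $g:Q\bt W_{1}\to X$ be module
maps. Use the associativity isomorphism to regard $k=f\circ(1\bt g)$ as a
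map $(P\bt Q)\bt W_{1}\to W_{2}$. Then the matrix coefficients of
\[
\Y_{f}(p,z_{1})\Y_{g}(w,z_{2})\qquad\text{and}\qquad
\Y_{k}(\Y_{P,Q}(p,z_{1}-z_{2})w,z_{2})
\]
converge absolutely for $|z_{1}|>|z_{2}|>0$ and for
$|z_{2}|>|z_{1}-z_{2}|>0$, respectively. They are equal for real
$z_{1}>z_{2}>z_{1}-z_{2}>0$.

\item[\rm (c)] $\R_{P,Q}\Y_{P,Q}(p,x)w=e^{xL(-1)}\Y_{Q,P}(w,e^{\pi i}x)p$.
\end{enumerate}
\end{thm}

We omit associativity and unit isomorphisms from the notation, as the
coherence theorem allows. By (a), $W^{a}\bt W^{b}$ contains $W^{d}$ with
multiplicity $N_{ab}^{d}$. Put $\M_{P,Q}=\R_{Q,P}\R_{P,Q}$. Part (c) gives
\begin{equation}\label{monodromy}
\M_{P,Q}\Y_{P,Q}(p,x)=\Y_{P,Q}(p,e^{2\pi i}x).
\end{equation}
By the $L(0)$-conjugation formula, this implies
\begin{equation}\label{balance}
\M_{W^{a},W^{b}}=e^{2\pi i(L(0)-h_{a}-h_{b})}.
\end{equation}

Let $A=W^{a}$, let $A'$ be its contragredient, and let $W=W^{b}$. The
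module $V$ occurs exactly once in $A'\bt A$. Choose module maps
$\epsilon_{a}:A'\bt A\to V$ and $\iota_{a}:V\to A'\bt A$ with
$\epsilon_{a}\iota_{a}=1$. For the opposite order, put
\begin{equation}\label{bar}
\bar\epsilon_{a}=e^{2\pi ih_{a}}\epsilon_{a}\R_{A,A'}:A\bt A'\to V,\qquad
\bar\iota_{a}=e^{-2\pi ih_{a}}\R_{A,A'}^{-1}\iota_{a}:V\to A\bt A',
\end{equation}
so that $\bar\epsilon_{a}\bar\iota_{a}=1$. By Schur's lemma there are
numbers $F_{a}$ and $B_{a}^{b}$, independent of the choice of
$\epsilon_{a}$, such that
\begin{align}
(1_{A}\bt\epsilon_{a})(\bar\iota_{a}\bt 1_{A})&=F_{a}1_{A},\label{F}\\
(1_{W}\bt\epsilon_{a})(\M_{W,A'}^{-1}\bt 1_{A})(1_{W}\bt\iota_{a})
&=B_{a}^{b}1_{W}.\label{B}
\end{align}

In the notation of \cite{H5} these numbers are
\begin{equation}\label{dictionary}
\begin{split}
F_{a}&=F(\Y_{ae;1}^{a}\otimes\Y_{a'a;1}^{e};\,
\Y_{ea;1}^{a}\otimes\Y_{aa';1}^{e}),\\
B_{a}^{b}&=(B^{(-1)})^{2}(\Y_{be;1}^{b}\otimes\Y_{a'a;1}^{e};\,
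\Y_{be;1}^{b}\otimes\Y_{a'a;1}^{e}).
\end{split}
\end{equation}
Indeed, if $\Y_{\epsilon_{a}}=\Y_{a'a;1}^{e}$, then (\ref{bar}) says that
$\Y_{\bar\epsilon_{a}}=\Y_{aa';1}^{e}$ in Huang's normalization. So the
product $\Y_{be;1}^{b}\otimes\Y_{a'a;1}^{e}$ corresponds to
$1\bt\epsilon_{a}$, and the iterate $\Y_{ea;1}^{a}\otimes\Y_{aa';1}^{e}$
corresponds to $\bar\epsilon_{a}\bt 1$. Their coefficients in a basis of
products or of iterates are read off by composing with $1\bt\iota_{a}$ or
$\bar\iota_{a}\bt 1$, which kills the terms whose intermediate module is
not $V$. Finally, $(B^{(-1)})^{2}$ denotes the continuation that subtracts
$2\pi i$ from $\log(z_{1}-z_{2})$. By (b) and (\ref{monodromy}), this is
composition with $\M_{W,A'}^{-1}\bt 1$.

We need one other expression for $B_{a}^{b}$.

\begin{lemma}\label{B-left}
We have $B_{a}^{e}=1$ and
\[
(\epsilon_{a}\bt 1_{W})(1_{A'}\bt\M_{A,W})(\iota_{a}\bt 1_{W})
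=B_{a}^{b}1_{W}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\M_{V,A'}=1$. The hexagon axioms read
$\R_{W,A'\bt A}=(1\bt\R_{W,A})(\R_{W,A'}\bt 1)$ and
$\R_{A'\bt A,W}=(\R_{A',W}\bt 1)(1\bt\R_{A,W})$. Hence
\[
1\bt\M_{A,W}=\R_{W,A'\bt A}\,(\M_{W,A'}^{-1}\bt 1)\,\R_{A'\bt A,W}.
\]
Compose with $\epsilon_{a}\bt 1$ on the left and $\iota_{a}\bt 1$ on the
right. By the naturality of $\R$, the right-hand side becomes (\ref{B}).
\end{proof}

\section{Trace functions and their analytic extensions}

Define numbers $\beta_{j}$ by
$e^{x}-1=\exp(\sum_{j\ge1}\beta_{j}x^{j+1}\frac{d}{dx})\,x$. On every
module put
\[
\U=\exp\Big(\sum_{j\ge 1}\beta_{j}L(j)\Big)(-2\pi i)^{L(0)},
\qquad\text{where }\arg(-2\pi i)=-\pi/2.
\]
This operator represents the change of variable
$s\mapsto e^{-2\pi is}-1$. For any intertwining operator $\Y$ there is an
identity of formal series in $s$,
\begin{equation}\label{change}
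\U\,\Y(p,s)=\Y(e^{-2\pi isL(0)}\U p,\;e^{-2\pi is}-1)\,\U,
\end{equation}
in which $(e^{-2\pi is}-1)^{n}=(-2\pi i)^{n}s^{n}(1+O(s))$. This is the
change-of-variable formula of \cite{H2}. It is written out in
\cite[Proposition 1.2]{H4} for the operator $\U(1)=\U e^{\pi iL(0)}$. We
have reversed the sign of the variable so that all our regions lie in the
upper half plane.

For a module map $k:P\bt W\to W$ and $u\in P$, put
\[
\Psi_{k}(u;\tau)=\tr_{W}\Y_{k}(\U u,1)\,q^{L(0)-c/24}.
\]
If $\varphi$ is a module map into $P$, then naturality gives
\begin{equation}\label{natural}
\Psi_{k}(\varphi(u);\tau)=\Psi_{k\circ(\varphi\bt 1)}(u;\tau).
\end{equation}
When $P=V$ and $\Y_{k}=Y_{W}$ we write $\Psi_{W}$ for $\Psi_{k}$, and we
put $\Psi_{b}=\Psi_{W^{b}}$. Let
\[
\wp(s)=s^{-2}+\sum_{j\ge 0}\gamma_{j}s^{j}
\]
be the Weierstrass function of the lattice $\Z+\Z\tau$. Each $\gamma_{j}$
is a holomorphic function of $q$ on the unit disc.

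\begin{thm}\label{zhu}
\begin{enumerate}
\item[\rm (a)] The $q$-series $\Psi_{k}(u;\tau)$ converges absolutely for
$\tau\in\HH$. For $v\in V$ and $u\in P$,
\[
\Psi_{k}(L(-1)u;\tau)=0,\qquad
\Psi_{k}\Big(v_{-2}u+\sum_{j\ge0}\gamma_{j}v_{j}u;\tau\Big)=0.
\]
\item[\rm (b)] The functions $\Psi_{b}$, $b\in\A$, on $V\times\HH$ are
linearly independent, and {\rm (\ref{S})} holds for an invertible constant
matrix $S$.
\end{enumerate}
\end{thm}

Part (b), and part (a) for $P=V$, are Zhu's theorem \cite{Z} in the form
given by Dong, Li and Mason \cite{DLM}. Zhu's argument for (a) was carried
over to general $P$ by Miyamoto \cite{Mi} and Yamauchi; see
\cite[Theorem 2 and Section 4]{Y}, with trivial automorphisms. Replacing
$\U$ by $\U(1)$ replaces $u\in V$ by $(-1)^{L(0)}u$ on both sides of
(\ref{S}), so our $S$ is the matrix considered in \cite{H5}.

We now insert the series $\Y(p,s)w$ into a one-point function. For $y>0$
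let
\[
\Omega_{y}=\{s\in\C: |\im s|<y\}\setminus\{s\in\mathbb{R}:|s|\ge 1\}.
\]
This region is star-shaped about $0$. Let $\OO_{y}$ be the ring of
holomorphic functions of $(s,q)$ on
$\Omega_{y}\times\{|q|<e^{-2\pi y}\}$. When $\im\tau>y$, the only lattice
point in $\Omega_{y}$ is $0$, and the $q$-expansion of $\wp$ shows that
$s^{j+2}\wp^{(j)}(\pm s)\in\OO_{y}$ for $j\ge0$.

\begin{lemma}\label{ode}
Let $k:W^{d}\bt W^{b}\to W^{b}$ be a module map and $\Y$ an intertwining
operator of type $\binom{W^{d}}{P\;Q}$. For homogeneous $p\in P$ and
$w\in Q$, the series
\[
Z(p,w)=s^{\wt p+\wt w-h_{d}}\,q^{c/24-h_{b}}\,\Psi_{k}(\Y(p,s)w;\tau)
\]
is the Taylor series of a function in $\OO_{y}$, for every $y>0$.
\end{lemma}

\begin{proof}
By Theorem \ref{zhu}(a), $Z(p,w)$ is a formal power series in $s$ whose
coefficients are holomorphic for $|q|<1$. Let $v\in V$ be homogeneous and
put $v_{\wp}=v_{-2}+\sum_{j}\gamma_{j}v_{j}$. The commutator formula gives
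\[
v_{\wp}\Y(p,s)w=\Y(p,s)v_{\wp}w
+\sum_{j\ge0}\frac{\wp^{(j)}(s)}{j!}\Y(v_{j}p,s)w,
\]
and $\Psi_{k}$ kills the left-hand side. This proves the first of the
relations
\begin{align*}
Z(p,v_{-2}w)&=-\sum_{j\ge0}s^{j+2}\Big(\gamma_{j}Z(p,v_{j}w)
+\frac{\wp^{(j)}(s)}{j!}Z(v_{j}p,w)\Big),\\
Z(v_{-2}p,w)&=-\sum_{j\ge0}s^{j+2}\Big(\gamma_{j}Z(v_{j}p,w)
+\frac{\wp^{(j)}(-s)}{j!}Z(p,v_{j}w)\Big).
\end{align*}
The second is obtained in the same way from the intertwining operator
$w\otimes p\mapsto e^{sL(-1)}\Y(p,e^{\pi i}s)w$, since $\Psi_{k}$ kills the
image of $L(-1)$.

These sums are finite, their coefficients lie in $\OO_{y}$, and their
terms have smaller total weight than the left-hand sides. Choose finitely
many homogeneous $p_{\mu}$ and $w_{\nu}$ spanning $P$ modulo $C_{2}(P)$ and
$Q$ modulo $C_{2}(Q)$. By induction on $\wt p+\wt w$, every $Z(p,w)$ is an
$\OO_{y}$-linear combination of the $Z(p_{\mu},w_{\nu})$. It therefore
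suffices to treat the vector $\mathbf{Z}=(Z(p_{\mu},w_{\nu}))$. Since
\[
s\,\partial_{s}Z(p,w)=(\wt p+\wt w-h_{d})Z(p,w)+Z(L(-1)p,w),
\]
this vector is a formal solution of a system
$s\,\partial_{s}\mathbf{Z}=\Gamma\mathbf{Z}$, where $\Gamma$ is a matrix
over $\OO_{y}$.

Such a solution converges, by the usual estimate at a regular singular
point. Write $\mathbf{Z}=\sum\mathbf{Z}_{j}s^{j}$ and
$\Gamma=\sum\Gamma_{j}s^{j}$, so that
$(j-\Gamma_{0})\mathbf{Z}_{j}=\sum_{l<j}\Gamma_{j-l}\mathbf{Z}_{l}$. Fix
$0<\rho<\min(1,y)$. On a compact subset of $\{|q|<e^{-2\pi y}\}$ we have
$\|\Gamma_{j}\|\le C\rho^{-j}$ for some $C>0$. For $j\ge 2C$ it follows
that $\rho^{j}\|\mathbf{Z}_{j}\|\le\sum_{l<j}\rho^{l}\|\mathbf{Z}_{l}\|$,
whence $\|\mathbf{Z}_{j}\|=O((2/\rho)^{j})$ uniformly on that subset. So
$\mathbf{Z}$ is holomorphic for $|s|<\rho/2$, $|q|<e^{-2\pi y}$. The system
is linear and is nonsingular for $s\ne0$. Hence $\mathbf{Z}$ extends along
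the rays from $0$ to all of $\Omega_{y}$, holomorphically in $(s,q)$.
\end{proof}

Next we identify the extension. Let $f:P\bt X\to W$ and $g:Q\bt W\to X$ be
module maps, and let $p\in P$ and $w\in Q$. On any module, let $\Pi_{n}$
be the projection onto the $n$-eigenspace of $L(0)-c/24$. Put
\begin{gather*}
\kappa_{m,n}=\tr_{W}\Pi_{n}\Y_{f}(\U p,1)\Pi_{m}\Y_{g}(\U w,1)\Pi_{n},\\
T_{f,g}(p,w;s,s')=\sum_{m,n\in\frac{1}{\ell}\Z}\kappa_{m,n}\,
e^{2\pi i(ms+ns')}.
\end{gather*}
Each $\kappa_{m,n}$ is the trace of a product of two maps between
finite-dimensional spaces. So, term by term,
\begin{equation}\label{cyclic}
T_{f,g}(p,w;s,s')=T_{g,f}(w,p;s',s).
\end{equation}

\begin{prop}\label{two-point}
The series $T_{f,g}(p,w;s,s')$ converges absolutely to a holomorphic
function on $\HH^{2}$. Let $k=f\circ(1\bt g):(P\bt Q)\bt W\to W$ and fix
$\tau\in\HH$. Then the function $s\mapsto T_{f,g}(p,w;s,\tau-s)$ on the
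strip $0<\im s<\im\tau$ extends holomorphically across the interval
$(0,1)$. For small $s\in\HH$,
\begin{equation}\label{ope}
T_{f,g}(p,w;s,\tau-s)=\Psi_{k}(\Y_{P,Q}(p,s)w;\tau),
\end{equation}
where the right-hand side is an absolutely convergent series in
$\C((s^{1/\ell}))$.
\end{prop}

\begin{proof}
Decompose $P\bt Q$ and $W$ into irreducible modules, and $p$ and $w$ into
homogeneous vectors. By Lemma \ref{ode}, the right-hand side of
(\ref{ope}) is the expansion at $s=0$ of a finite sum $G(s,\tau)$ of terms
$s^{\mu}q^{\nu}Z(s,q)$, with $\mu,\nu\in\frac1\ell\Z$ and $Z\in\OO_{y}$ for
all $y$. Thus $G$ is holomorphic for $0<\im s<\im\tau$, and for fixed
$\tau$ it extends across $(0,1)$. It remains to identify $G$ with
$T_{f,g}$.

Taylor expansion in $q$ gives $G(s,\tau)=\sum_{n}G_{n}(s)q^{n}$ for
$0<\im s<\im\tau$, with each $G_{n}$ holomorphic on $\HH$. Take $s\in\HH$
small and purely imaginary, so that $r=e^{-2\pi is}$ lies in $(1,2)$ and
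the powers of $r-1$ in (\ref{change}) are the positive ones. We use
(\ref{change}), Theorem \ref{genus0}(b) and $L(0)$-conjugation in turn:
\begin{align*}
G_{n}(s)&=\tr_{W}\Pi_{n}\Y_{k}(\U\Y_{P,Q}(p,s)w,1)\Pi_{n}\\
&=\tr_{W}\Pi_{n}\Y_{k}(\Y_{P,Q}(r^{L(0)}\U p,r-1)\U w,1)\Pi_{n}\\
&=\tr_{W}\Pi_{n}\Y_{f}(r^{L(0)}\U p,r)\Y_{g}(\U w,1)\Pi_{n}
=\sum_{m}\kappa_{m,n}e^{2\pi i(m-n)s}.
\end{align*}
The last series converges absolutely for all $s\in\HH$, because the
product converges absolutely for all $r>1$. Hence it equals $G_{n}$ on
$\HH$, and
\[
G(s,s+s')=\sum_{n}\Big(\sum_{m}\kappa_{m,n}e^{2\pi ims}\Big)e^{2\pi ins'}
\qquad\text{for }(s,s')\in\HH^{2}.
\]
This formula shows that the holomorphic function $G(s,s+s')$ depends only
on $(e^{2\pi is/\ell},e^{2\pi is'/\ell})$, which ranges over a product of
two punctured discs, and that its Laurent coefficients are the
$\kappa_{m,n}$. A Laurent series on such a product converges absolutely.
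So $T_{f,g}(p,w;s,s')$ converges absolutely to $G(s,s+s')$.
\end{proof}

\section{The loop operator}

Fix $a\in\A$ and let $A=W^{a}$. Call a linear functional $\psi$ on $V$
\emph{continuable} if there is a linear functional $\phi$ on $A\bt A'$
with the following property: for all $w\in A$ and $w'\in A'$ there is a
real-analytic function $G:(0,1)\to\C$ such that
\begin{equation}\label{def}
G(t)=\psi(\Y_{\epsilon_{a}}(w',t)w),\qquad
G(1-t)=\phi(\Y_{A,A'}(w,t)w')
\end{equation}
for all sufficiently small $t>0$, both series being absolutely convergent.

The functional $\phi$ is unique. Indeed, $\psi$ determines $G$, and $G$
determines the coefficients of the second series, which lies in
$\C((t^{1/\ell}))$. By Theorem \ref{genus0}(a), these coefficients are the
values of $\phi$ on a spanning set. The continuable functionals therefore
form a vector space on which $\phi$ depends linearly on $\psi$. We define
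a linear map $D_{a}$ from this space to $V^{*}$ by
\[
D_{a}\psi=\phi\circ\bar\iota_{a}.
\]

In both of the following proofs we take
\[
W=W^{b},\qquad X=A\bt W,\qquad f=\epsilon_{a}\bt 1_{W}:A'\bt X\to W,
\]
and we let $g:A\bt W\to X$ be the identity map. By (\ref{ope}) and
(\ref{natural}),
\begin{equation}\label{start}
T_{f,g}(w',w;s,\tau-s)=\Psi_{b}(\Y_{\epsilon_{a}}(w',s)w;\tau)
\end{equation}
for small $s\in\HH$. We follow this function from $s=0$ to $s=\tau$ in the
first proof, and from $s=0$ to $s=1$ in the second.

\begin{prop}\label{fusion}
For $b\in\A$ and $\tau\in\HH$, the functional
$\Psi_{b}(\tau^{L(0)}\,\cdot\,;\tau)$ is continuable, and
\[
D_{a}\Psi_{b}(\tau^{L(0)}\,\cdot\,;\tau)
=F_{a}\sum_{d\in\A}N_{ab}^{d}\,\Psi_{d}(\tau^{L(0)}\,\cdot\,;\tau).
\]
\end{prop}

\begin{proof}
The function
\[
G(t)=T_{f,g}(\tau^{L(0)}w',\tau^{L(0)}w;\,t\tau,(1-t)\tau)
\]
is real-analytic on $(0,1)$. By (\ref{start}) and $L(0)$-conjugation,
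$G(t)=\Psi_{b}(\tau^{L(0)}\Y_{\epsilon_{a}}(w',t)w;\tau)$ for small $t$. By
(\ref{cyclic}), and by (\ref{ope}) for the pair $(g,f)$,
\begin{align*}
G(1-t)&=T_{g,f}(\tau^{L(0)}w,\tau^{L(0)}w';\,t\tau,(1-t)\tau)\\
&=\Psi_{k}(\tau^{L(0)}\Y_{A,A'}(w,t)w';\tau)
\end{align*}
for small $t$, where
\[
k=g\circ(1_{A}\bt f)=1_{A}\bt\epsilon_{a}\bt 1_{W}:(A\bt A')\bt X\to X.
\]
So (\ref{def}) holds with $\phi=\Psi_{k}(\tau^{L(0)}\,\cdot\,;\tau)$.
Tensoring (\ref{F}) with $1_{W}$ gives
$k\circ(\bar\iota_{a}\bt 1_{X})=F_{a}1_{X}$. By (\ref{natural}), therefore,
$\phi\circ\bar\iota_{a}=F_{a}\Psi_{X}(\tau^{L(0)}\,\cdot\,;\tau)$. Finally,
$\Psi_{X}=\sum_{d}N_{ab}^{d}\Psi_{d}$.
\end{proof}

\begin{prop}\label{diagonal}
For $b\in\A$ and $\tau\in\HH$, the functional $\Psi_{b}(\,\cdot\,;\tau)$ is
continuable, and
\[
D_{a}\Psi_{b}(\,\cdot\,;\tau)=B_{a}^{b}\,\Psi_{b}(\,\cdot\,;\tau).
\]
\end{prop}

\begin{proof}
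Let $G(s)$ be the function $T_{f,g}(w',w;s,\tau-s)$, extended across
$(0,1)$ by Proposition \ref{two-point}. Letting $\arg s\to0$ in
(\ref{start}) gives $G(t)=\Psi_{b}(\Y_{\epsilon_{a}}(w',t)w;\tau)$ for
small $t>0$.

Replacing $s$ by $1+s$ multiplies $\kappa_{m,n}$ by $e^{2\pi i(m-n)}$. This
amounts to composing $g$ with the operator $e^{2\pi i(L(0)-h_{b})}$ on $X$.
By (\ref{balance}), we get $G(1+s)=T_{f,\tilde g}(w',w;s,\tau-s)$ on the
strip, with $\tilde g=e^{2\pi ih_{a}}\M_{A,W}$. Now (\ref{ope}) gives, for
small $s\in\HH$,
\[
G(1+s)=\Psi_{k}(\Y_{A',A}(w',s)w;\tau),\qquad
k=e^{2\pi ih_{a}}(\epsilon_{a}\bt 1_{W})(1_{A'}\bt\M_{A,W}).
\]
Let $s$ tend to $e^{\pi i}t$, with $t>0$ small. Since $\Psi_{k}$ kills the
image of $L(-1)$, Theorem \ref{genus0}(c) yields
\[
G(1-t)=\Psi_{k}(\R_{A,A'}\Y_{A,A'}(w,t)w';\tau).
\]
So (\ref{def}) holds with $\phi=\Psi_{k}(\R_{A,A'}\,\cdot\,;\tau)$. By
(\ref{bar}) and Lemma \ref{B-left},
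\[
k\circ(\R_{A,A'}\bar\iota_{a}\bt 1_{W})
=(\epsilon_{a}\bt 1_{W})(1_{A'}\bt\M_{A,W})(\iota_{a}\bt 1_{W})
=B_{a}^{b}1_{W}.
\]
Hence $\phi\circ\bar\iota_{a}=B_{a}^{b}\Psi_{b}(\,\cdot\,;\tau)$ by
(\ref{natural}).
\end{proof}

\section{The main theorem and its consequences}

In view of (\ref{dictionary}), the following is Theorem 5.2 of \cite{H5}.

\begin{thm}\label{main}
Let $V$ be a simple vertex operator algebra with properties
{\rm (i)--(iii)}. Then, for every $a\in\A$, we have $F_{a}\ne0$ and
\begin{equation}\label{diag}
\big(S^{-1}\mathcal{N}(a)S\big)_{b}^{d}
=\delta_{bd}\,\frac{B_{a}^{b}}{F_{a}}\qquad(b,d\in\A).
\end{equation}
Thus $S$ diagonalizes all the fusion matrices simultaneously.
\end{thm}

\begin{proof}
For fixed $\tau$, (\ref{S}) is an equality of linear functionals on $V$.
Apply $D_{a}$ to it, using Proposition \ref{fusion} on the left and
Proposition \ref{diagonal}, at $-1/\tau$, on the right:
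\[
F_{a}\sum_{d\in\A}N_{ab}^{d}\,\Psi_{d}(\tau^{L(0)}u;\tau)
=\sum_{j\in\A}S_{b}^{j}B_{a}^{j}\,\Psi_{j}(u;-1/\tau).
\]
This holds for all $u$ and $\tau$. Expand the left-hand side by (\ref{S}).
Since the $\Psi_{j}$ are linearly independent,
\begin{equation}\label{key}
F_{a}\sum_{d\in\A}N_{ab}^{d}S_{d}^{j}=S_{b}^{j}B_{a}^{j}
\qquad(b,j\in\A).
\end{equation}
As $S$ is invertible, $S_{b}^{e}\ne0$ for some $b$. Taking this $b$ and
$j=e$, and recalling that $B_{a}^{e}=1$, we see that $F_{a}\ne0$. Dividing
(\ref{key}) by $F_{a}$ gives (\ref{diag}).
\end{proof}

For completeness we derive the two consequences drawn in \cite{H5}, by
essentially the same linear algebra as there.

\begin{cor}
For all $a,b,d\in\A$ we have $S_{e}^{a}\neq 0$ and
\[
N_{ab}^{d}=\sum_{j\in\A}\frac{S_{a}^{j}S_{b}^{j}S_{j}^{d'}}{S_{e}^{j}}.
\]
\end{cor}

\begin{proof}
The case $b=e$ of (\ref{key}) is
\begin{equation}\label{ratio}
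S_{a}^{j}=S_{e}^{j}B_{a}^{j}/F_{a}.
\end{equation}
No column of $S$ vanishes, so $S_{e}^{j}\ne0$, and the eigenvalues in
(\ref{diag}) are the ratios $S_{a}^{j}/S_{e}^{j}$. It remains to show that
\begin{equation}\label{inverse}
(S^{-1})_{j}^{d}=S_{j}^{d'}.
\end{equation}

Applying (\ref{S}) twice gives
$\Psi_{b}((-1)^{L(0)}u;\tau)=\sum_{d}(S^{2})_{b}^{d}\Psi_{d}(u;\tau)$. The
operator $e^{L(1)}(-1)^{L(0)}$ on $V$ represents the change of variable
$x\mapsto-x/(1+x)$, which sends $e^{-2\pi is}-1$ to $e^{2\pi is}-1$. Since
the group of changes of variable acts on $V$ \cite{H2}, it follows that
$e^{L(1)}(-1)^{L(0)}\U=\U(-1)^{L(0)}$. By the definition of the
contragredient module, $Y_{W'}(\U u,1)$ is therefore the transpose of
$Y_{W}(\U(-1)^{L(0)}u,1)$. So
$\Psi_{b}((-1)^{L(0)}u;\tau)=\Psi_{b'}(u;\tau)$. Hence
$(S^{2})_{b}^{d}=\delta_{b'd}$, which gives (\ref{inverse}).
\end{proof}

\begin{cor}
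We have $S_{a}^{b}=S_{e}^{e}B_{a}^{b}/(F_{a}F_{b})=S_{b}^{a}$ for all
$a,b\in\A$.
\end{cor}

\begin{proof}
Multiply (\ref{diag}) on the right by $S^{-1}$ and take the $(e,e)$ entry.
This gives $(S^{-1})_{e}^{a'}=(S^{-1})_{e}^{e}/F_{a}$, that is,
$S_{e}^{a}=S_{e}^{e}/F_{a}$ by (\ref{inverse}). With (\ref{ratio}), the
first equality follows.

For the second we show that $B_{a}^{b}=B_{b}^{a}$. Let $A=W^{a}$ and
$W=W^{b}$. The isomorphism
\[
\Delta=(\R_{A,A'}\bt1)\R_{W,A\bt A'}:W\bt A\bt A'\to A'\bt A\bt W
\]
is the half twist on three strands, so the braid relation gives
$\Delta^{-1}(1\bt\M_{A,W})\Delta=\M_{W,A}\bt1$. By (\ref{bar}) and the
naturality of $\R$, Lemma \ref{B-left} becomes
\begin{equation}\label{B-right}
(1_{W}\bt\bar\epsilon_{a})(\M_{W,A}\bt1_{A'})(1_{W}\bt\bar\iota_{a})
=B_{a}^{b}1_{W}.
\end{equation}
Now consider the endomorphism
\[
(\epsilon_{a}\bt\bar\epsilon_{b})(1_{A'}\bt\M_{A,W}\bt1_{W'})
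(\iota_{a}\bt\bar\iota_{b})
\]
of $V$. By Lemma \ref{B-left} it equals
$B_{a}^{b}\,\bar\epsilon_{b}\bar\iota_{b}=B_{a}^{b}$. By (\ref{B-right}),
with $a$ and $b$ exchanged, it equals
$B_{b}^{a}\,\epsilon_{a}\iota_{a}=B_{b}^{a}$.
\end{proof}

\end{document}
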